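\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\buzz}[1]{\textbf{#1}}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\ \rule{1ex}{0.8em}\medskip}

\begin{document}

\title{A Short Proof that Skip Graphs Expand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skip graphs are randomized search structures for peer-to-peer systems that remain largely connected even when an adversary chooses which nodes fail. Aspnes and Shah established this by showing that, for every $c\ge 6$, a skip graph on $n$ nodes has expansion ratio at least $1/(c\log_{3/2}n)$ with probability $1-O(n^{5-c})$. We give a short proof of their theorem, with a smaller failure probability. It rests on the fact that removing a few nodes cuts the trie of membership vectors into a few subtrees, each of which is still connected. The only estimates needed are $p(1-p)\le 1/4$ and the sum of a geometric series. A small refinement gives expansion ratio at least $1/25$ with probability $1-O(n^{-4})$.
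\end{abstract}

\section{Introduction}
\label{section-introduction}

A peer-to-peer network has no control over which of its members disappear, so it matters how much damage a few well-chosen failures can do. The usual measure is the expansion ratio. If this ratio is at least $1/L$, then any group of at most half the nodes that is cut off by $f$ failures has at most $Lf$ members.

Aspnes and Shah~\cite{AS03} introduced the skip graph as a fault-tolerant version of the skip list of Pugh~\cite{Pug90}. Their main guarantee against adversarial failures (Theorem~10 of the arXiv version) is that for $c\ge6$ the expansion ratio is at least $1/(c\log_{3/2}n)$ with probability at least $1-\alpha n^{5-c}$, for a constant $\alpha$ independent of $c$. Their proof gives $\alpha=31$. Aspnes and Wieder~\cite{AW09} later showed that a skip graph contains a $4$-regular expander with high probability.

\subsection{Our approach}
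\label{section-approach}

The proof in~\cite{AS03} starts from a set $A$ that might expand poorly, and selects one level of the skip graph according to the size of $A$. It shows that $A$ and its complement are each likely to occupy two-thirds of the lists at that level. This occupancy estimate is then balanced against a sum of binomial coefficients that counts the possible sets $A$.

We start instead from the set $F$ of failed nodes, and look at the \emph{maximal lists that avoid $F$}, at whatever level they occur. Each of these lists survives intact, so it must lie entirely on one side of any cut made by $F$. There are at most $|F|$ of them per level, which leaves few ways to assign them to sides. Once they are assigned, every other node must independently land on its own side. A node from one side and a node from the other both do so with probability at most $1/4$. This removes the occupancy estimate, the level tuned to $|A|$, and the comparison of binomial coefficients.

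We define skip graphs in Section~\ref{section-skip-graphs}. Section~\ref{section-adversarial} contains the complete proof of the Aspnes--Shah theorem, with $\alpha=1$. Section~\ref{section-constant}, which is not needed for that proof, pushes the same argument to constant expansion. Sections~\ref{section-related} and~\ref{section-conclusion} cover related work and what remains to be done.

\section{Skip graphs}
\label{section-skip-graphs}

Fix $n\ge2$ nodes, ordered by their keys. Each node $x$ draws a \buzz{membership vector} $m(x)$, an infinite sequence of fair bits, with all bits independent. For a finite binary word $w$, the \buzz{list} $S_w$ consists of the nodes whose vectors begin with $w$, taken in key order, and its \buzz{level} is the length $|w|$. Two nodes are adjacent in the \buzz{skip graph} when they are consecutive in some list. The list of the empty word is the \buzz{bottom list}; it passes through every node and does not depend on the vectors.

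For a set $A$ of nodes, $\delta A$ denotes the set of nodes outside $A$ that have a neighbor in $A$. The \buzz{expansion ratio} is the minimum of $|\delta A|/|A|$ over all $A$ with $1\le|A|\le n/2$. We write $\lg$ for $\log_2$.

\section{Fault tolerance}
\label{section-fault-tolerance}

Call a partition $(A,F,B)$ of the nodes a \buzz{cut} if no edge joins $A$ to $B$. Since each list is a path, in a cut every list that avoids $F$ lies inside $A$ or inside $B$. We will use the bottom list to narrow down the partitions that could witness poor expansion, and the other lists to rule them out.

\subsection{Adversarial failures}
\label{section-adversarial}

Given $L>1$, call a partition $(A,F,B)$ a \buzz{candidate} if $F$ is nonempty, $A$ and $B$ each have at least $(L-1)|F|$ nodes, and no edge of the bottom list joins $A$ to $B$. The set of candidates is not random.

\begin{lemma}
\label{lemma-candidates}
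If the expansion ratio is less than $1/L$, then some candidate is a cut. At most $\binom nf2^{f+1}$ candidates have $|F|=f$.
\end{lemma}
\begin{proof}
Suppose $|A|\le n/2$ and $|A|>L|\delta A|$. Let $F=\delta A$, which is nonempty because the graph is connected, and let $B$ hold the remaining nodes. Then $(A,F,B)$ is a cut, and $|B|\ge|A|-|F|>(L-1)|F|$, so it is a candidate. For the count, removing $F$ breaks the bottom list into at most $f+1$ intervals, each of which goes wholly to $A$ or wholly to $B$.
\end{proof}

Now suppose the vectors of the nodes in a nonempty set $F$ are given. Call a word an \buzz{exit} if it is not a prefix of any of these vectors, but each of its proper prefixes is. The exits mark the places where a path down the binary trie can leave the paths taken by $F$. The definition gives three properties:
\begin{enumerate}
\item[(i)] No exit is a prefix of another.
\item[(ii)] If $w$ is an exit, then $S_w$ avoids $F$.
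\item[(iii)] Every exit is a nonempty prefix of some $m(y)$, $y\in F$, with its last bit flipped. So there are at most $|F|$ exits of each positive length.
\end{enumerate}
Let $D_h$ be the event that no two nodes agree in the first $h$ bits of their vectors.

\begin{lemma}
\label{lemma-exits}
Fix a partition $(A,F,B)$ with $|F|=f\ge1$ and $|A|,|B|\ge k>0$. For every integer $h\ge1$,
\[
\Pr[\,D_h\text{ holds and }(A,F,B)\text{ is a cut}\,]\le 2^{fh}\,4^{-k}.
\]
\end{lemma}
\begin{proof}
Condition on the vectors of $F$, and let $W$ be the set of exits of length at most $h$. By (iii), $|W|\le fh$. If $D_h$ holds, every vector of a node outside $F$ begins with a word of $W$. If the partition is also a cut, then by (ii) each $S_w$ with $w\in W$ lies inside $A$ or inside $B$. So $W$ can be divided into two parts $W_A$ and $W_B$ such that all vectors of $A$ begin with words of $W_A$ and all vectors of $B$ begin with words of $W_B$.

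There are at most $2^{fh}$ ways to divide $W$. Fix one, and let $p$ and $q$ be the probabilities that a random vector begins with a word of $W_A$ and of $W_B$, respectively. By (i), $p+q\le1$. The vectors of $A$ and $B$ are independent, so they all begin as required with probability
\[
p^{|A|}q^{|B|}\le(pq)^k\le4^{-k}.
\]
A union bound over the divisions finishes the proof.
\end{proof}

Multiplying the bounds in the two lemmas gives the theorem.

\begin{theorem}
\label{theorem-expansion}
For every $c\ge6$, the expansion ratio of an $n$-node skip graph over the alphabet $\{0,1\}$ is at least $\frac{1}{c\log_{3/2}n}$ with probability at least $1-n^{5-c}$.
\end{theorem}
\begin{proof}
Let $L=c\log_{3/2}n$ and $h=\lceil L\rceil$. The event $D_h$ fails with probability at most $\binom n2 2^{-h}\le n^22^{-L}$. Apply Lemma~\ref{lemma-exits} to each candidate, with $k=(L-1)f$. By Lemma~\ref{lemma-candidates} and $2^h\le2\cdot2^L$, the probability that the expansion ratio is less than $1/L$ is at most
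\begin{equation}
\label{eqn-main}
n^22^{-L}+\sum_{f\ge1}n^f\,2^{f+1}\cdot2^{fh}\,4^{-(L-1)f}
\;\le\;
n^22^{-L}+2\sum_{f\ge1}\left(16n2^{-L}\right)^f.
\end{equation}
Since $\log_{3/2}2>5/3$ and $c\ge6$, we have $2^{-L}\le n^{-5c/3}\le n^{-c-4}$. As $n\ge2$, both $n^22^{-L}$ and $16n2^{-L}$ are then at most $n^{1-c}$, which is less than $1/2$. So~(\ref{eqn-main}) is at most $5n^{1-c}<n^{5-c}$.
\end{proof}

The failure probability given by~(\ref{eqn-main}) is in fact $O(n^22^{-L})=O(n^{2-5c/3})$, uniformly in $c$.

\subsection{Constant expansion}
\label{section-constant}

To remove the logarithm, we stop the exits near level $\lg n$, let the few nodes that have not yet left the paths of $F$ go to either side, and take account of the sizes of both sides. The following lemma then replaces Lemma~\ref{lemma-exits}.

\begin{lemma}
\label{lemma-exits-sharp}
Fix a partition $(A,F,B)$ with $|A|=a$, $|B|=b$ and $|F|=f\ge1$. It is a cut with probability at most $(8en/f)^f\big/\binom{a+b}{a}$.
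\end{lemma}
\begin{proof}
Let $j=\lceil\lg f\rceil$, $r=\lceil\lg(n/f)\rceil$ and $h=j+r$, so that $2^h\ge n$. Condition on the vectors of $F$, and let $W$ be the set of exits of length at most $h$. By (i), at most $2^j\le2f$ exits have length at most $j$, and by (iii), $W$ contains at most $fr$ others. So the number of ways to divide $W$ into $W_A$ and $W_B$ is at most $4^f(2n/f)^f=(8n/f)^f$.

If the partition is a cut, then by (ii) there is a division in which no vector of $A$ begins with a word of $W_B$ and no vector of $B$ begins with a word of $W_A$. Fix a division, define $p$ and $q$ as before, and put $t=1-p-q$. A vector that begins with no word of $W$ shares its first $h$ bits with a vector of $F$, so $t\le f2^{-h}\le f/n$. The vectors of $A$ and $B$ respect the division with probability $(p+t)^a(q+t)^b$, and the binomial theorem gives
\[
\binom{a+b}{a}(p+t)^a(q+t)^b\le(p+q+2t)^{a+b}\le(1+f/n)^n\le e^f.
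\]
Now sum over the divisions.
\end{proof}

\begin{theorem}
\label{theorem-constant}
For every integer $L\ge25$, the expansion ratio of an $n$-node skip graph over the alphabet $\{0,1\}$ is less than $1/L$ with probability at most $2(L/n)^{(L-17)/2}$. In particular, it is at least $1/25$ with probability $1-O(n^{-4})$.
\end{theorem}
\begin{proof}
Consider any $f$ for which there is a candidate with $|F|=f$. Put $k=(L-1)f$ and $z=(n-f)/k$. Both sides of a candidate have at least $k$ nodes, so
\[
z\ge2,\qquad
\binom{n-f}{|A|}\ge\binom{n-f}{k}\ge z^k,\qquad
\frac nf=(L-1)z+1\le Lz.
\]
By Lemmas~\ref{lemma-candidates} and~\ref{lemma-exits-sharp} and the bound $\binom nf\le(en/f)^f$, the probability that one of these candidates is a cut is at most
\begin{equation}
\label{eqn-constant}
2\left(\frac{2en}{f}\right)^f\left(\frac{8en}{f}\right)^fz^{-k}
\le2\left(16e^2L^2z^{3-L}\right)^f.
\end{equation}
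We have $16e^2L^2\le2^{(L+9)/2}$. For $L=25$ this follows from $119\cdot625<2^{17}$, and each further increment of $L$ multiplies the left side by less than $\sqrt2$. Hence $16e^2L^2\le\frac12z^{(L+11)/2}$, and with $d=(L-17)/2$ the bound~(\ref{eqn-constant}) is at most $2\cdot2^{-f}z^{-df}$. Finally, $z^f\ge2^{f-1}z\ge fz\ge n/L$, so this is at most $2\cdot2^{-f}(L/n)^d$. Sum over $f$ and apply the first part of Lemma~\ref{lemma-candidates}.
\end{proof}

\section{Related Work}
\label{section-related}

The statement of Theorem~\ref{theorem-expansion}, apart from the value of $\alpha$, is due to Aspnes and Shah~\cite{AS03}. Two ideas come from their proof: the bottom list restricts the union bound to sets made of few intervals, and a list that meets both $A$ and its complement must meet $\delta A$. Lemma~\ref{lemma-candidates} is a cruder form of their count. Our contribution is the use of exits in Lemmas~\ref{lemma-exits} and~\ref{lemma-exits-sharp} in place of their analysis of a single level. Counting the sets that have small boundary in a fixed base graph is also a standard tool for randomly perturbed graphs; see Krivelevich, Reichman and Samotij~\cite{KRS15}.

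Constant expansion was first proved by Aspnes and Wieder~\cite{AW09}, and Theorem~\ref{theorem-constant} should be read as a short proof of that fact with explicit constants. As we recall it, their construction joins the bottom level to a family of higher lists, called buckets, that is chosen once for the whole graph. The use of lists from several levels therefore goes back to them. Our lists are instead chosen separately for each $F$, and the number of nodes they contain plays no role. Their theorem also supplies a $4$-regular expanding subgraph, which our argument does not.

Covering the rest of a binary tree by the subtrees that hang off a few deleted paths is a known device. It is the complete subtree method of Naor, Naor and Lotspiech~\cite{NNL01} in broadcast encryption, and our counts of exits are versions of their bound on the size of such a cover.

\section{Conclusion}
\label{section-conclusion}

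We have shown that the expansion of a skip graph follows from counting the pieces that a set of failures leaves behind, once in the bottom list and once in the trie. This proves the theorem of Aspnes and Shah for all $c\ge6$, and with one more lemma gives constant expansion. We have made little effort to optimize the constant $1/25$. It would be interesting to find the best constant, and to see whether an equally short argument yields a bounded-degree expanding subgraph.

\end{document}
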